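# Chemical Potential versus Doping in multilayer cuprates: Bi$_2$Sr$_2$Ca$_{n-1}$Cu$_n$O$_{2n+4+\delta}$ and Ba$_2$Ca$_{n-1}$Cu$_n$O$_{2n}$(F,O)$_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauss's law relates the hole contents of two neighbouring CuO$_2$ planes to the difference of their chemical potentials. Assuming that the inner planes of multilayer cuprates share one equation of state, we use published Fermi-pocket areas to obtain the chemical potential $\mu$ of a clean plane for hole contents $0.007\le p\le0.085$. It is not pinned, and it does not follow a rigid band: its slope falls by a factor of about 2.4 towards the insulator. All the data used are described by $\mu={\rm const}-1.95\,w\,p^{1.6}$, where $w$ is the interplane charging energy. The same electrostatics accounts for the unequal core-level shifts in Bi2223.

## 1. Introduction

This paper takes up the work of Rietveld, Collocot and van der Marel [1], who followed the core levels of (Bi,Pb)$_2$Sr$_2$Ca$_2$Cu$_3$O$_{10+\delta}$ (Bi2223) through four oxygen treatments. They found a larger shift of $\mu$ than in La$_{2-x}$Sr$_x$CuO$_4$ (LSCO), and a steepening towards the insulator. They suggested that nearby dopants pin $\mu$ in LSCO.

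Later core-level studies gave a shift that is suppressed in underdoped LSCO [2], slows down in underdoped Bi2212 ($p\ge0.025$) [3], and is close to $-1.7$ eV per hole in Bi2201 [4]. All of these concern planes adjacent to dopants, and core levels also respond to the Madelung potential [5]. For clean inner planes, Chen *et al.* [6] recently fitted the Fermi pockets with a rigid band and obtained a nearly linear shift for $0.007\le p\le0.088$. That fit locates the Fermi level within the band. It leaves out the motion of the band itself, which is part of the thermodynamic chemical potential.

Here we determine the thermodynamic quantity for clean planes, to our knowledge for the first time. No new measurements are reported. We first describe the model and the samples, then what core levels measure in Bi2223, and finally the doping dependence of $\mu$.

## 2. Model and characterization of the samples

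Consider a mirror-symmetric block of $n$ planes, with spacing $d$, area $a^2$ per Cu, and hole contents $p_1,\dots,p_n$ adding up to $P$. Each of the two adjoining reservoirs carries a charge $-eP/2$ per cell.

By Gauss's law, the plane-averaged displacement field between planes $j$ and $j+1$ is $eQ_j/a^2$, with $Q_j=\sum_{i\le j}p_i-P/2$. If the Ca spacer is a linear dielectric with static constant $\epsilon$, the energy per cell is

$$
E=\Phi(p_1,\dots,p_n)+\frac w2\sum_{j=1}^{n-1}Q_j^2+R(P),\qquad w=\frac{e^2d}{\epsilon_0\epsilon a^2}. \tag{1}
$$

Here $R$ is the energy of the reservoirs and of the field outside the planes. The remainder $\Phi$ contains all kinetic, magnetic, polaronic, exchange and correlation energies. With $a=3.82$ Å and $d\approx3.2$ Å, $w\approx40\ {\rm eV}/\epsilon$.

The derivative $m_j=\partial\Phi/\partial p_j$ is the hole chemical potential of plane $j$, measured from that plane's own electrostatic potential. The electron chemical potential is $\mu_j=-m_j$.

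Moving holes from plane $j+1$ to plane $j$ changes $Q_j$ and no other $Q_i$. If both planes are doped, stationarity of $E$ therefore requires $m_j-m_{j+1}+wQ_j=0$. By mirror symmetry this reads

$$
m_{\rm outer}-m_{\rm inner}=wS. \tag{2}
$$

Here $S$ is the number of holes between the spacer and the mirror plane, and a plane lying on the mirror counts half. Equation (2) holds for any strength of the correlations.

Sheet-charge models of this kind are well known. They have been used to calculate the charge profile from an assumed equation of state, by Di Stasio, Müller and Pietronero for cuprates [7] and by Lee and MacDonald for Mott heterojunctions [8]. We use Eq. (2) in the opposite direction, borrowing the idea of the double-layer measurements on semiconductors and graphene [9,10]. A compressibility at a single doping has also been obtained from the Josephson plasmons of a cuprate [11].

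From now on, $p_0$ denotes the hole content of the innermost plane or planes (IP$_0$), and $p_1$ that of the next one (IP$_1$). For $n\ge5$ both have Ca on either side and no apical oxygen. We make one further assumption:

**(L)** All such planes have the same function $m(p)$ and the same $w$.

With $M=m/w$, Eq. (2) becomes

$$
M(p_1)-M(p_0)=\sigma p_0,\qquad \sigma=\tfrac12\ \ (n\text{ odd}),\qquad\sigma=1\ \ (n\text{ even}). \tag{3}
$$

Each crystal thus measures the mean slope of $M$ between its two hole contents:

$$
K\equiv\frac{M(p_1)-M(p_0)}{p_1-p_0}=\frac{\sigma}{p_1/p_0-1}. \tag{4}
$$

A calibration error common to both pocket areas cancels, and $\epsilon$ does not appear.

For structurally identical planes, (L) holds to first order in the remaining couplings between them. Interplane hopping has zero expectation value in a product state with fixed plane occupations. The Coulomb energy between two periodic planes, beyond the term kept in Eq. (1), involves only nonzero reciprocal lattice vectors and is reduced by $e^{-2\pi d/a}\approx0.005$.

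Interplane Coulomb correlations and superexchange do violate (L), and we have no bound on them. The different pairing gaps of IP$_0$ and IP$_1$ [6] also show that (L) is not exact. We therefore test our conclusions against the weaker relation

$$
M(p_1)-M(p_0)=(1+r)\,\sigma p_0+u. \tag{5}
$$

Here $r$ is a relative error that may differ from crystal to crystal, and $u$ is a doping-independent structural offset between the two planes.

Table I lists four samples, measured by photoemission (ARPES) or by the de Haas–van Alphen effect (dHvA). Pocket areas can be identified with the hole contents of single planes, since the mixing between planes is estimated to be below 3% [13]. We assign each hole content an uncertainty of $\pm0.001$, one unit in the last published digit. This choice is ours.

**Table I.** Published hole contents, the slope $K$ of Eq. (4), and the coefficient $\Lambda_\alpha=\sigma p_0/(p_1^\alpha-p_0^\alpha)$ for $\alpha=1.6$. Ranges are the extremes over the uncertainties.

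| Sample | Compound, method | $n$ | $p_0$ | $p_1$ | $K$ (range) | $\Lambda_{1.6}$ |
|---|---|---|---|---|---|---|
| A | Bi2245, ARPES [6] | 5 | 0.007 | 0.020 | 0.27 (0.200–0.364) | 1.68–3.03 |
| B | Ba$_2$Ca$_5$Cu$_6$O$_{12}$(F,O)$_2$, ARPES [13] | 6 | 0.010 | 0.043 | 0.30 (0.257–0.355) | 1.45–1.99 |
| B′ | same, dHvA [13] | 6 | 0.012 | 0.048 | 0.33 (0.289–0.382) | 1.51–1.99 |
| C | Ba$_2$Ca$_4$Cu$_5$O$_{10}$(F,O)$_2$, ARPES [12] | 5 | 0.022 | 0.047 | 0.44 (0.389–0.500) | 1.84–2.37 |
| C′ | same, dHvA [12] | 5 | 0.021 | 0.045 | 0.44 (0.385–0.500) | 1.87–2.43 |
| D | Bi2245, ARPES [14] | 5 | 0.048 | 0.085 | 0.65 (0.603–0.700) | 1.92–2.23 |

For A we have paired the smallest IP$_0$ pocket of Ref. [6], found in a five-layer region, with the smallest IP$_1$ pocket reported there. If its true partner is larger, $K$ is smaller than listed.

A and D are intergrowths, for which $n$ was inferred from the Fermi surfaces. If D had six layers, its $K$ would double, which would strengthen the trend found below. We omit the potassium-covered surfaces of Ref. [13], which lack mirror symmetry. The agreement in $K$ between ARPES and the bulk dHvA data supports this symmetry for the clean surfaces.

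## 3. Photoelectron Spectra

We next ask what the core levels of Bi2223 measure. We take each level to follow the plane-averaged electrostatic potential at its site. On-site valence changes and final-state screening are omitted; they matter most for Cu and O.

Let $p_o$ and $p_i$ be the hole contents of the outer and inner planes, so that $P=2p_o+p_i$. The functions $m_o(p_o)$ and $m_i(p_i)$ may differ. Let $U_X$ be the potential energy of a hole in layer $X$. The Fermi level of the electrons is $-(m_o+U_o)$, and a core level in layer $X$ lies at ${\rm const}-U_X$. Its binding energy is therefore ${\rm const}-m_o+U_X-U_o$.

Gauss's law gives $U_i-U_o=wp_i/2$, and half of this at the Ca layer midway between the planes. For $X={\rm Sr}$ or Bi it gives $U_X-U_o=-w_XP/2$. Here $w_X=(e^2/\epsilon_0a^2)\int dz/\epsilon(z)$, integrated from the outer plane to layer $X$, so that $w_{\rm Bi}>w_{\rm Sr}>0$. The shifts $s_X$ towards lower binding energy are

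$$
\begin{aligned}
s_{{\rm Cu},o}&=\Delta m_o, & s_{\rm Sr}&=\Delta m_o+\tfrac12w_{\rm Sr}\Delta P,\\
s_{\rm Ca}&=\Delta m_o-\tfrac14w\,\Delta p_i,\qquad & s_{\rm Bi}&=\Delta m_o+\tfrac12w_{\rm Bi}\Delta P,\\
s_{{\rm Cu},i}&=\Delta m_o-\tfrac12w\,\Delta p_i .
\end{aligned}\tag{6}
$$

Suppose that $m_o$ and $m_i$ are nondecreasing and that the outer planes are doped. Equilibrium requires

$$
m_o(p_o)\le m_i(p_i)+wp_i/2,\qquad\text{with equality if }p_i>0. \tag{7}
$$

If $P$ rose while $p_i$ fell, then $p_o$ would rise. Starting from equality, the right side of Eq. (7) would fall while the left side would not, which is impossible. Hence $\Delta P>0$ implies $\Delta p_i\ge0$, and

$$
s_{\rm Bi}>s_{\rm Sr}>s_{{\rm Cu},o}\ge s_{\rm Ca}\ge s_{{\rm Cu},i}. \tag{8}
$$

Ref. [1] found the Bi shift to be much larger than the Cu shift, and the Sr shift to be above average. It attributed this to the potential of the added oxygen, and Eq. (6) makes that explanation quantitative.

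The Sr level, which is often used to define $\Delta\mu$ [4], thus overestimates the shift. For $n$ planes the excess is $nw_{\rm Sr}/2$ per unit of average doping. A Sr–CuO$_2$ distance of about $d/2$, with similar $\epsilon$, gives roughly $0.25nw$. For $n=3$ this exceeds every slope in Table I.

The levels also have a kink if the outer planes fill first and the inner plane starts to fill continuously at some $P>0$. Put $k_o=m_o'>0$, $k_i=m_i'$ and $\Sigma=k_o+2k_i+w$, which is positive in a stable state.

Below the threshold, $dp_i/dP=0$. Above it, differentiating Eq. (7) gives $k_o\,dp_o=(k_i+w/2)\,dp_i$, so that $dp_i/dP=k_o/\Sigma$. On both sides,

$$
\frac{dm_o}{dP}=\frac{k_o}{2}\left(1-\frac{dp_i}{dP}\right).
$$

By Eq. (6), the slope $ds_X/dP$ is larger on the underdoped side of the threshold by

$$
\frac{k_o^2}{2\Sigma}\ \ ({\rm Bi,\ Sr,\ outer\ Cu}),\qquad
\frac{k_o(2k_o+w)}{4\Sigma}\ \ ({\rm Ca}),\qquad
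\frac{k_o(k_o+w)}{2\Sigma}\ \ ({\rm inner\ Cu}). \tag{9}
$$

All levels therefore steepen when the inner plane empties, whatever the curvature of $m(p)$. We cannot tell whether this occurred at the vacuum-annealed surface of Ref. [1]. It does mean that the upturn seen there cannot establish a steepening of $\mu$ for a single plane.

## 4. Doping Dependence of the Chemical Potential

In Table I, $K$ rises from 0.27 to 0.65 with doping, across two chemical families and two values of $n$. The intervals of A, C′ and D lie almost end to end, and Eq. (3) gives

$$
\begin{aligned}
\mu(0.007)-\mu(0.020)&=0.0035\,w,\\
\mu(0.021)-\mu(0.045)&=0.0105\,w,\\
\mu(0.048)-\mu(0.085)&=0.024\,w.
\end{aligned}\tag{10}
$$

The total shift is about $0.04w$, and no form of $M$ has been assumed. For $u=0$ and $|r|<1$, each difference is strictly positive. The chemical potential is then not pinned across any of these intervals, including the lowest.

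**Curvature.** A shift that is linear, or that steepens towards the insulator, corresponds to a concave $M$. We exclude such a law in two ways.

First take $u=0$ and $|r|\le\rho$. The interval of B lies entirely below that of D, so for concave $M$ its mean slope is at least as large. The extremes in Table I then require

$$
0.355\,(1+\rho)\ \ge\ 0.603\,(1-\rho),\qquad\text{hence}\qquad\rho>0.25. \tag{11}
$$

No concave law fits unless Eq. (3) fails by more than a quarter. Sample A is not used in this argument.

Next take $r=0$, and allow one arbitrary offset $u$ for the Bi compounds and another for the fluorides. A common offset for $n=5$ and 6 is natural, because in both cases IP$_1$ and IP$_0$ are the second and third planes from the reservoir. Suppose that $M$ is nondecreasing and concave.

Subtracting Eq. (5) for A from that for D removes the Bi offset:

$$
\big[M(p_1^D)-M(p_0^D)\big]-\big[M(p_1^A)-M(p_0^A)\big]=\tfrac12\big(p_0^D-p_0^A\big)\ge0.0195 .
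$$

The second bracket is nonnegative, and $p_1^D-p_0^D\le0.039$. The mean slope over the interval of D is thus at least 0.50.

Subtracting C′ from B′ removes the fluoride offset:

$$
\big[M(p_0^{C'})-M(p_0^{B'})\big]+\big[M(p_1^{B'})-M(p_1^{C'})\big]=p_0^{B'}-\tfrac12p_0^{C'}\le0.003 . \tag{12}
$$

These two intervals have lengths of at least 0.007 and 0.001. Each begins and ends below the corresponding end of the interval of D, so concavity makes their mean slopes at least 0.50. The left side of Eq. (12) is then at least 0.004, a contradiction. Such offsets alone therefore cannot restore a linear or steepening shift.

**Exponent.** Now set $r=u=0$ and try $M={\rm const}+\Lambda p^\alpha$. By Eq. (3), $\Lambda$ must equal $\Lambda_\alpha$ for every sample. For $\alpha=1.6$ the six ranges in Table I overlap between 1.92 and 1.99. All entries are therefore reproduced, within their uncertainties, by

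$$
\boxed{\ \mu(p)={\rm const}-1.95\,w\,p^{1.6},\qquad 0.007\le p\le0.085\ } \tag{13}
$$

To bound $\alpha$, write $p_1^\alpha-p_0^\alpha=\alpha\int_{p_0}^{p_1}x^{\alpha-1}dx$. Take a sample $X$ whose interval lies entirely below that of a sample $Y$. The derivative of $\ln(\Lambda^X_\alpha/\Lambda^Y_\alpha)$ with respect to $\alpha$ is the mean of $\ln x$ over $Y$ minus that over $X$, each weighted by $x^{\alpha-1}$. This is positive, so the ratio increases with $\alpha$.

- At $\alpha=1.5$ the uncertainties allow only $\Lambda^B\le1.48$ and $\Lambda^D\ge1.56$. This excludes every $\alpha\le1.5$.
- At $\alpha=1.8$ they allow only $\Lambda^A\ge3.50$ and $\Lambda^D\le3.41$. This excludes every $\alpha\ge1.8$, provided A is correctly paired.

Thus $1.5<\alpha<1.8$, between the rigid-band value 1 and the value 2 found by Furukawa and Imada for the Hubbard model [15]. This is an effective exponent over one decade of doping, not a critical one. The interval widens if $r\ne0$ or if the uncertainties are larger than assumed.

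**Comparison with the band picture.** For four hole pockets in the Brillouin zone, Fermi-liquid theory gives

$$
\frac{dm}{dp}=\frac{\pi\hbar^2}{2m^*a^2}\,(1+F_0^s).
$$

The measured masses are nearly independent of doping: $0.69m_e$ and $0.74m_e$ in C′, and about $0.6m_e$ for both pockets of B′ [12,13]. The rise of $K$ must then come from the interaction parameter $F_0^s$.

The rigid-band fit of Ref. [6] has slopes of 1.2 and 0.9 eV per hole over $p=0.007$–$0.051$ and $0.051$–$0.088$. Over the same ranges, Eq. (13) gives $0.36w$ and $0.63w$. Whatever the value of $w$, the ratio of the thermodynamic slope to the band slope roughly doubles.

A first-order estimate suggests a cause. The exchange energy of a two-dimensional Fermi gas is $-(4/3\pi)\,e^2k_F/(4\pi\epsilon_0\epsilon)$ per particle, and it is known to lower the inverse compressibility of dilute carriers [9]. Here $k_F=\sqrt{\pi p}/a$. Multiplying by $p$, differentiating and dividing by $w$ gives

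$$
M_x=-c\sqrt p,\qquad c=\frac{a}{2\pi^{3/2}d}=0.107, \tag{14}
$$

from which $\epsilon$ has cancelled. This adds $-c/(\sqrt{p_0}+\sqrt{p_1})$ to $K$, which is $-0.48$ for A and $-0.21$ for D. With no adjustable parameter, it supplies 0.27 of the observed rise of 0.38.

After this term is removed, the six slopes lie between 0.65 and 0.86, with mean 0.73. Equating $0.73w$ to $\pi\hbar^2/2m^*a^2=1.17$ eV, for $m^*=0.7m_e$, gives $w\approx1.6$ eV and $\epsilon\approx25$. The three steps in Eq. (10) would then be about 6, 17 and 38 meV.

These absolute values are only estimates. We have treated the pockets as circular and the dielectric as isotropic, and have ignored short-range interactions and the screening of exchange by the carriers. Equations (10)–(13) do not depend on them.

**Dopants.** IP$_0$ and IP$_1$ are shielded from the dopants by a metallic outer plane. The weakening of the shift at low doping, seen in Bi2212 [3], therefore does not require a dopant-induced band. Complete pinning, on the other hand, is not found in the clean plane. This is compatible with the suggestion of Ref. [1] for LSCO, but does not prove it.

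**A test within one crystal.** For $n=7$, with a third inner plane of hole content $p_2$, Eq. (2) gives two slopes:

$$
K_1=\frac{p_0/2}{p_1-p_0},\qquad K_2=\frac{p_0/2+p_1}{p_2-p_1}.
$$

A constant compressibility requires $K_2=K_1$. For $p_0=0.010$, Eq. (13) predicts $p_1=0.028$, $p_2=0.086$ and $K_2/K_1=1.9$. Seven-layer regions have been resolved [6,16]; we have not used their pocket areas.

## 5. Conclusions

We have obtained the thermodynamic chemical potential of clean CuO$_2$ planes for $0.007\le p\le0.085$ from the distribution of holes over a multilayer block. The shift stays finite but weakens towards the insulator, with an effective exponent near 1.6. This trend is opposite to the one inferred from the core levels of Bi2223, and it is absent from the rigid-band description of the same planes. The core-level upturn can arise from the emptying of the inner plane, and the Sr and Bi shifts contain a capacitive term that grows with the number of planes.

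The result rests on four samples and on assumption (L), which we have tested but not proved. Excluding a linear or steepening shift tolerates either a 25% violation of Eq. (3) or an arbitrary structural offset in each family. The absolute energy scale awaits a measurement of the static dielectric constant of the Ca spacer.

## References

1. G. Rietveld, S. J. Collocot and D. van der Marel, arXiv:cond-mat/9406115.
2. A. Ino *et al.*, Phys. Rev. Lett. **79**, 2101 (1997).
3. N. Harima, A. Fujimori, T. Sugaya and I. Terasaki, Phys. Rev. B **67**, 172501 (2003).
4. M. Hashimoto *et al.*, Phys. Rev. B **77**, 094516 (2008).
5. K. Maiti *et al.*, Phys. Rev. B **80**, 165132 (2009).
6. H. Chen *et al.*, Nat. Commun. **17**, 6195 (2026); arXiv:2604.23162.
7. M. Di Stasio, K. A. Müller and L. Pietronero, Phys. Rev. Lett. **64**, 2827 (1990).
8. W.-C. Lee and A. H. MacDonald, Phys. Rev. B **74**, 075106 (2006).
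9. J. P. Eisenstein, L. N. Pfeiffer and K. W. West, Phys. Rev. Lett. **68**, 674 (1992).
10. S. Kim *et al.*, Phys. Rev. Lett. **108**, 116404 (2012).
11. D. Dulić *et al.*, Phys. Rev. Lett. **86**, 4144 (2001); D. van der Marel and A. A. Tsvetkov, Phys. Rev. B **64**, 024530 (2001).
12. S. Kunisada *et al.*, Science **369**, 833 (2020).
13. K. Kurokawa *et al.*, Nat. Commun. **14**, 4064 (2023).
14. *Layer-Selective Dispersion Kinks and Constraints on Interband Scattering in Five-Layer Bi2245*, arXiv:2612.26138.
15. N. Furukawa and M. Imada, J. Phys. Soc. Jpn. **61**, 3331 (1992).
16. X. Luo *et al.*, arXiv:2606.08643.
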